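\documentclass[10pt]{amsart}
\usepackage{latexsym,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\FR}{\Sigma FR}

\begin{document}

\title[]{On automorphism groups of free products of cyclic groups:
Dense representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{20E36 (20F28, 20E06)}
\keywords{automorphism groups, free products, loop braid groups,
linear representations, simple quotients}

\begin{abstract}
Let $G$ be a free product of three cyclic groups, finite or infinite,
of order at least three, and let $\FR(G)$ be the group generated by its
partial conjugations. For every $m\geq 2$ we construct homomorphisms
$\FR(G)\to PSO(8m)$ which embed all three factors and under which the
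inner automorphisms have dense image. They depend on
$m+\lfloor m^2/4\rfloor$ real parameters. Consequently $G$ has
$\FR(G)$-invariant finite simple quotients of unbounded Lie rank in
which every factor survives. We do not decide whether any of these
representations is faithful.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Recall that a group is {\em linear} if it embeds in $GL_N(k)$ for some
field $k$. If $G$ has trivial center, a representation of $Aut(G)$ is
faithful as soon as it is faithful on $Inn(G)\cong G$. So the first
question is how large the image of $Inn(G)$ can be. For a free group
$F_n$ with $n\geq3$, Formanek and Procesi \cite{fp} proved that proper
free factors always have virtually solvable image. Formanek, Zelmanov
and Lubotzky conjectured the same for all of $Inn(F_n)$ (see \cite{ge}).

Let $G=G_1\ast G_2\ast G_3$ be a free product of cyclic groups, and let
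$\FR(G)$ be the symmetric Fouxe-Rabinovitch group \cite{mm,cgj}, which
is generated by the automorphisms conjugating one factor by an element
of another. It contains $Inn(G)$. If the factors are finite, it has
finite index in $Aut(G)$. If they are infinite, it is McCool's group of
basis-conjugating automorphisms of $F_3$, also called the pure loop
braid group. Its linearity is then the first case of a question of
Bardakov \cite[Problem 15.9]{kou}.

Some representations of $\FR(G)$ are easy to find, because it maps to
$Out(G)$ and to the three groups $\FR(G_i\ast G_j)$. All of these maps
kill the {\em Brunnian subgroup} $Br(G)$, the intersection of the
normal closures of the three factors in $G$. By contrast, a faithful
representation would produce a simple algebraic group in which a finite
index subgroup of $Br(G)$ is Zariski dense (Proposition
\ref{prop:necessary}). Our aim is to construct representations with
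this density property.

\begin{thm}\label{thm:main}
Let $G=G_1\ast G_2\ast G_3$, where each $G_i$ is a finite or infinite
cyclic group of order at least $3$. For every $m\geq2$ there is a
homomorphism
$$\rho:\FR(G)\to PSO(8m)$$
to the compact simple group $PSO(8m)$ such that $\rho$ is injective on
each $G_i$, and $\rho(Inn(G))$ and $\rho(Br(G))$ are dense. Up to
automorphisms of $PSO(8m)$, such homomorphisms occur in a family with
$m+\lfloor m^2/4\rfloor$ real parameters.
\end{thm}

Thus the analogue of the Formanek--Zelmanov--Lubotzky conjecture fails
for these groups in arbitrarily large rank, and the number of parameters
is a fixed positive proportion of the dimension of the target. Reduction
modulo primes gives the following.

\begin{thm}\label{thm:finite}
Let $G$ be as above and let $m\geq4$ be even. For infinitely many primes
$\ell$ there is a surjection from $G$ to the finite simple group
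$P\Omega^+_{8m}(\ell)$ which is nontrivial on every factor, is injective
on every finite factor, and has $\FR(G)$-invariant kernel. If the orders
of the factors lie in $\{3,4,6\}$ and are not all equal, the kernel can
be chosen characteristic.
\end{thm}

These results fall short of settling linearity. We do not know whether
a generic member of the family is faithful, and the construction is
restricted to three factors.

We now mention the closest earlier work. The group $Aut(F_2)$ is linear
by \cite{dfg,kr}, through its relation with the braid group $B_4$. Chen,
Lubotzky and Tiep \cite{clt} use that relation and the Burau
representation to obtain characteristic finite simple quotients of
$F_2$. The deduction of Theorem \ref{thm:finite} from density follows
their strategy, which Funar and Lochak \cite{fl} also used for surface
groups. For $F_n$ with $n\geq3$ the behavior is the opposite: by
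\cite{bw}, a fixed algebraic group supplies only finitely many
characteristic simple quotients over prime fields. See also Hanany
\cite{ha}. Other representations of loop braid groups are studied in
\cite{bc,ps}. The linear algebra used below is classical. It consists of
the theory of two subspaces \cite{hal}, and of the perturbation of an
orthogonal operator by a reflection, familiar from orthogonal
polynomials of the second kind on the circle \cite{si}.

Section 2 contains preliminary facts. We write down the representations
in section 3, check their invariance in section 4, and prove density in
section 5. Theorems \ref{thm:main} and \ref{thm:finite} are deduced in
sections 6 and 7.

\section{Preliminaries}\label{prelim}

Let $g_i$ generate $G_i$, and let $p_i\in\{3,4,\ldots,\infty\}$ be its
order. For $i\neq j$, let $\alpha_{ij}$ be the automorphism that sends
$g_i$ to $g_jg_ig_j^{-1}$ and fixes the other two generators. These six
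automorphisms generate $\FR(G)$. If $\{i,j,k\}=\{1,2,3\}$, then
$\alpha_{ij}\alpha_{kj}$ is conjugation by $g_j$. Identifying $G$ with
$Inn(G)$, we have
\begin{equation}\label{eq:gen}
\FR(G)=\langle G,\ \alpha_{31},\ \alpha_{32},\ \alpha_{23}\rangle .
\end{equation}

\begin{lem}\label{lem:extend}
Let $\rho:G\to H$ be a homomorphism whose image has trivial centralizer.
If $\rho\circ\alpha$ is conjugate to $\rho$ for
$\alpha=\alpha_{31},\alpha_{32},\alpha_{23}$, then $\rho$ extends
uniquely to a homomorphism $\FR(G)\to H$.
\end{lem}

\begin{proof}
By (\ref{eq:gen}), for every $\phi\in\FR(G)$ there is an $h_\phi\in H$
with $\rho(\phi(g))=h_\phi\rho(g)h_\phi^{-1}$ for all $g\in G$. This
element is unique, so $\phi\mapsto h_\phi$ is a homomorphism extending
$\rho$. Any extension satisfies the same identity.
\end{proof}

The next proposition is not used later. It relates Theorem
\ref{thm:main} to the linearity problem.

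\begin{prop}\label{prop:necessary}
If $\FR(G)$ is linear, then some finite index subgroup $\Gamma$ has a
homomorphism to an adjoint simple algebraic group which is injective on
$G\cap\Gamma$, and under which $Br(G)\cap\Gamma$ is Zariski dense.
\end{prop}

\begin{proof}
Finitely generated linear groups are residually finite. So we can choose
$\Gamma$ with connected Zariski closure and with $F=G\cap\Gamma$ torsion
free, hence free and nonabelian. The closure of $\Gamma$, modulo its
largest solvable normal subgroup, is a product of adjoint simple groups
$S_i$. The kernels of the maps $F\to S_i$ intersect in a solvable normal
subgroup of $F$, which is trivial. Finitely many nontrivial normal
subgroups of $F$ have nontrivial intersection, so some $F\to S_i$ is
injective. The closure of the image of $Br(G)\cap\Gamma$ is an infinite
normal subgroup of this $S_i$, and so equals it.
\end{proof}

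We fix three angles for the rest of the paper. When the corresponding
order is finite, put
$$\theta_1=\pi/p_1,\qquad\theta_2=\pi/p_2,\qquad\theta_3=2\pi/p_3 .$$
When $p_i=\infty$, put $\theta_i=\arccos(3/5)$, which is not a rational
multiple of $\pi$. In all cases $\theta_1,\theta_2\in(0,\pi/2)$ and
$\theta_3\in(0,\pi)$. Set
$$c(\lambda)=\cos\theta_1\cos\theta_2-\lambda\sin\theta_1\sin\theta_2,$$
and call $\lambda\in(-1,1)$ {\em good} if $c(\lambda)\notin\cos(\pi\Q)$.

By a {\em complex structure} on a Euclidean space we mean an orthogonal
operator with square $-1$. It is skew-symmetric. We write $Sp(1)$ for
the group of unit quaternions.

\begin{lem}\label{lem:pair}
Let $I,J$ be complex structures on a Euclidean space $V$, and let
$T=-\frac12(IJ+JI)$. Let $\lambda$ be a good eigenvalue of $T$, with
eigenspace $B$. Then $I$ and $J$ generate a copy of the quaternions in
$End(B)$. The closure $H$ of
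$\langle e^{\theta_1I},e^{\theta_2J}\rangle$ contains the corresponding
group $Sp(1)$, acting on $B^\perp$ by the identity.
\end{lem}

\begin{proof}
The operator $T$ is symmetric, has spectrum in $[-1,1]$, and commutes
with $I$ and $J$. On its $\mu$-eigenspace $B_\mu$, the skew operator
$J-\mu I$ anticommutes with $I$ and has square $\mu^2-1$. If
$\mu=\pm1$, then $J=\mu I$ there, and $H$ acts on $B_\mu$ through an
abelian group. If $|\mu|<1$, then $I$ and $J$ generate the quaternions,
and $H$ acts on $B_\mu$ through a homomorphism $\pi_\mu:H\to Sp(1)$.
Put $x=e^{\theta_1I}$ and $y=e^{\theta_2J}$. The real parts of
$\pi_\mu(x)$, $\pi_\mu(y)$ and $\pi_\mu(xy)$ are $\cos\theta_1$,
$\cos\theta_2$ and $c(\mu)$.

The group $\pi_\lambda(H)$ is closed and nonabelian, and it is infinite
because $\lambda$ is good. So it is $Sp(1)$ or the normalizer of a
circle. In such a normalizer every element with nonzero real part lies
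on the circle. Since $\pi_\lambda(x)$ and $\pi_\lambda(y)$ have nonzero
real parts and do not commute, $\pi_\lambda$ is onto.

As $H$ is compact, its Lie algebra has an $H$-invariant ideal
$\mathfrak l$ which $d\pi_\lambda$ maps isomorphically onto
$\mathfrak{sp}(1)$. Suppose that $\mathfrak l$ acts nontrivially on
$B_\mu$. Then $|\mu|<1$, and $d\pi_\mu$ also maps $\mathfrak l$
isomorphically onto $\mathfrak{sp}(1)$. So $Ad\circ\pi_\mu$ and
$Ad\circ\pi_\lambda$ are conjugate in $Aut(\mathfrak{sp}(1))=SO(3)$.
Hence for some $q\in Sp(1)$,
$$\pi_\mu(x)=\pm q\pi_\lambda(x)q^{-1},\qquad
\pi_\mu(y)=\pm q\pi_\lambda(y)q^{-1}.$$
The real parts force both signs to be positive. Therefore
$c(\mu)=c(\lambda)$ and $\mu=\lambda$. So $\exp\mathfrak l$ is the
required subgroup.
\end{proof}

\section{The representations}\label{reps}

Fix integers $1\leq r<m$. The parameter of the construction is a real
symmetric $m\times m$ matrix $A$ with spectrum in $(-1,1)$. Let $A'$ be
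obtained from $A$ by deleting the first $r$ rows and columns, and let
$S=(1-A^2)^{1/2}$. On $E=\R^m\oplus\R^m$ consider the orthogonal
operators
$$u=\begin{pmatrix}A&-S\\S&A\end{pmatrix},\qquad
\iota=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
We regard $\R^m$ as the first summand of $E$. Let $\Omega\subset\R^m$ be
the span of the first $r$ basis vectors, let $P$ be the orthogonal
projection onto $\Omega$, and let $R=1-2P$. Note that $R$ commutes with
$\iota$. Put
$$u_1=u,\quad\iota_1=\iota,\qquad u_2=uR,\quad\iota_2=-\iota R.$$
For $s=1,2$ we then have
\begin{equation}\label{eq:dihedral}
\iota_s^2=1,\qquad\iota_su_s\iota_s=u_s^{-1},\qquad\iota_s|_\Omega=1.
\end{equation}
For example,
$\iota_2u_2\iota_2=\iota RuR\iota R=R\iota u\iota=Ru^{-1}$.

Next let $W=E\oplus E$, and regard $E$ as its first summand. Each
$g\in O(E)$ defines a complex structure on $W$ by
$$J(g)(v,w)=(-g^{-1}w,\ gv).$$
Direct calculation gives
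\begin{equation}\label{eq:J}
J(g)J(h)=-(g^{-1}h\oplus gh^{-1}),\qquad
(a\oplus b)J(g)(a\oplus b)^{-1}=J(bga^{-1})
\end{equation}
for $g,h,a,b\in O(E)$. Write $\tilde P=P\oplus0$ and
$\tilde R=R\oplus1=1-2\tilde P$. By (\ref{eq:J}),
\begin{equation}\label{eq:bend}
J(u_2)=\tilde R\,J(u_1)\,\tilde R .
\end{equation}

Finally let $V=W_1\oplus W_2$ be the sum of two copies of $W$, so that
$\dim V=8m$. Define skew operators on $V$ by
$$X_1=\begin{pmatrix}J(1)&0\\0&J(1)\end{pmatrix},\quad
X_2=\begin{pmatrix}J(u_1)&0\\0&J(u_2)\end{pmatrix},\quad
X_3=\begin{pmatrix}0&-\tilde P\\ \tilde P&0\end{pmatrix},$$
and put $x_i=\exp(\theta_iX_i)\in SO(V)$. The operators $X_1$ and $X_2$
are complex structures. The operator $X_3$ is a complex structure on
$\Omega\oplus\Omega$ and vanishes on the orthogonal complement. By the
choice of angles, $x_i$ has order exactly $p_i$ in $PSO(V)$. So
$$\rho_A:G\to PSO(V),\qquad g_i\mapsto\pm x_i$$
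is a homomorphism which is injective on each factor. Note also that
\begin{equation}\label{eq:log}
x_i-x_i^{-1}=2\sin\theta_i\,X_i\qquad(i=1,2,3).
\end{equation}

We will use two further complex structures,
$$Y_1=J(\iota_1)\oplus J(\iota_2),\qquad
Y_2=J(u_1\iota_1)\oplus J(u_2\iota_2).$$

\begin{lem}\label{lem:Y}
\begin{enumerate}
\item Each of $Y_1,Y_2$ commutes with each of $X_1,X_2$.
\item For $j=1,2$, the operators $X_j$ and $Y_j$ agree on
$\Omega\oplus\Omega$.
\item $-\frac12(X_1X_2+X_2X_1)=-\frac12(Y_1Y_2+Y_2Y_1)$. Denote this
operator by $T$.
\item $T$ acts as $A$ on each of the four copies of $\R^m$ in $W_1$.
Every eigenvalue of $T$ on $W_2$ is $\pm1$ or an eigenvalue of $A'$.
\end{enumerate}
\end{lem}

\begin{proof}
By (\ref{eq:J}), if $\kappa$ is an involution with
$\kappa h\kappa=h^{-1}$, then $J(\kappa)$ commutes with $J(h)$. By
(\ref{eq:dihedral}) this applies to $\kappa\in\{\iota_s,u_s\iota_s\}$
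and $h\in\{1,u_s\}$, which proves (1). Part (2) holds because $\iota_s$
fixes $\Omega$. By (\ref{eq:J}) again, both operators in (3) act on each
copy of $E$ in $W_s$ as $T_s=\frac12(u_s+u_s^{-1})$.

Clearly $T_1=A\oplus A$. For $T_2$, write $u_2=\sigma\kappa$ with
$$\sigma=u\iota=\begin{pmatrix}A&S\\S&-A\end{pmatrix},\qquad
\kappa=\iota R.$$
These are involutions, and $T_2=\frac12(\sigma\kappa+\kappa\sigma)$
commutes with both. The fixed space of $\kappa$ is
$\R^m\cap\Omega^\perp$. On it $T_2$ is the compression of $\sigma$,
which is $A'$. If an eigenspace of $T_2$ meets this fixed space
trivially, then $\kappa=-1$ and $T_2=-\sigma$ on that eigenspace, so
the eigenvalue is $\pm1$.
\end{proof}

\section{Partial conjugations}\label{conj}

\begin{prop}\label{prop:invariant}
For $\alpha=\alpha_{31},\alpha_{32},\alpha_{23}$, the homomorphisms
$\rho_A\circ\alpha$ and $\rho_A$ are conjugate by an element of $SO(V)$.
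\end{prop}

\begin{proof}
For $j=1,2$ put $y_j=\exp(\theta_jY_j)=\cos\theta_j+\sin\theta_j\,Y_j$.
By Lemma \ref{lem:Y}(1), $y_j$ commutes with $x_1$ and $x_2$. By Lemma
\ref{lem:Y}(2), the orthogonal operator $x_j^{-1}y_j$ fixes
$\Omega\oplus\Omega$ pointwise, and so commutes with $x_3$. Hence
$y_jx_3y_j^{-1}=x_jx_3x_j^{-1}$, and $y_j$ realizes $\alpha_{3j}$.

For $\alpha_{23}$, consider the skew operators
$$K=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
K'=\begin{pmatrix}0&-\tilde R\\ \tilde R&0\end{pmatrix}$$
on $W_1\oplus W_2$. They commute with each other, and
$X_3=\frac12(K-K')$. Moreover $K$ commutes with $X_1$, and $K'$ commutes
with $X_2$ by (\ref{eq:bend}). Put $y_3=\exp(\theta_3K/2)$. Then $y_3$
commutes with $x_1$ and $x_3$, while $x_3^{-1}y_3=\exp(\theta_3K'/2)$
commutes with $x_2$. Hence $y_3x_2y_3^{-1}=x_3x_2x_3^{-1}$, and $y_3$
realizes $\alpha_{23}$.
\end{proof}

\section{Density}\label{density}

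Call $A$ {\em admissible} if the following conditions hold.
\begin{enumerate}
\item[(A1)] The eigenvalues of $A$ are simple, and none of them is an
eigenvalue of $A'$.
\item[(A2)] The eigenvalues of $A$ are good.
\item[(A3)] No proper nonzero subspace of $\R^m$ is invariant under both
$A$ and $P$.
\end{enumerate}

\begin{lem}\label{lem:generic}
Almost every symmetric matrix with spectrum in $(-1,1)$ is admissible.
\end{lem}

\begin{proof}
Condition (A1) asks that a discriminant and a resultant be nonzero. The
discriminant is a nonzero polynomial in $A$. For the resultant, let $A'$
be diagonal with distinct nonzero entries $d_j$, let
$A_{1j}=A_{j1}=1$ for $j>r$, and let all remaining entries be zero. The
characteristic polynomial of $A$ takes the nonzero value
$-d_j^{r-1}\prod_{k\neq j}(d_j-d_k)$ at $d_j$. So the resultant is also
a nonzero polynomial.

Condition (A2) removes countably many hypersurfaces of the form
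$\det(A-\lambda)=0$.

If $A$ has simple spectrum, with unit eigenvectors $b_\lambda$, then
every $A$-invariant subspace is spanned by some of the $b_\lambda$. So
(A3) holds provided that $\langle Pb_\lambda,b_\mu\rangle\neq0$ for all
$\lambda\neq\mu$. Since $0<r<m$, this is true for almost every
orthonormal basis.
\end{proof}

For the rest of this section, $A$ is admissible. Let $\mathcal G$ be the
closure of $\langle x_1,x_2,x_3\rangle$ in $SO(V)$, let $\g$ be its Lie
algebra, and let $\mathcal N$ be its normalizer in $SO(V)$. The proof of
Proposition \ref{prop:invariant} shows that $y_1,y_2\in\mathcal N$. We
identify $\mathfrak{so}(V)$ with $V\wedge V$. If $e$ is a unit vector
orthogonal to $v$ and $w$, then
\begin{equation}\label{eq:wedge}
[e\wedge v,\ e\wedge w]=\pm\,v\wedge w .
\end{equation}

For an eigenvalue $\lambda$ of $A$, let $B_\lambda$ be the
$\lambda$-eigenspace of $T$ in $V$. By Lemma \ref{lem:Y}(4) and (A1), it
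has dimension four, and
$$W_1=\bigoplus_\lambda B_\lambda .$$
It contains the unit eigenvector $b_\lambda\in\R^m\subset W_1$. The rest
of it, $B_\lambda\cap b_\lambda^\perp$, lies in the other three copies
of $\R^m$ and is therefore fixed pointwise by $x_3$.

\begin{lem}\label{lem:block}
For every eigenvalue $\lambda$ of $A$, we have
$B_\lambda\wedge B_\lambda\subset\g$.
\end{lem}

\begin{proof}
Write $B=B_\lambda$ and $b=b_\lambda$. Apply Lemma \ref{lem:pair} to the
pairs $(X_1,X_2)$ and $(Y_1,Y_2)$, which have the same operator $T$. We
obtain two copies $L\subset\mathcal G$ and $L'\subset\mathcal N$ of
$Sp(1)$, both trivial on $B^\perp$. They come from commuting quaternion
structures on the four-dimensional space $B$, so they act as left and
right multiplication and generate $SO(B)$. Thus
$SO(B)\subset\mathcal N$.

Let $\xi\in Lie(L)$ be a unit imaginary quaternion, and put $e=\xi b$.
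Then $e\in B\cap b^\perp$, so $x_3e=e$. The element
$\eta=x_3\xi x_3^{-1}$ of $\g$ therefore satisfies $\eta e=-x_3b$. The
$W_2$-component of $x_3b$ is $\sin\theta_3\,Pb$, which is nonzero by
(A3). So $\eta$ does not preserve $B$, and its component in
$B\wedge B^\perp$ is nonzero.

This component lies in $\g$, because $B\wedge B^\perp$ is the
$(-1)$-eigenspace for conjugation by the central involution of $L$. Now
$SO(B)$ acts absolutely irreducibly on $B$ and trivially on $B^\perp$.
So the nonzero submodule $\g\cap(B\wedge B^\perp)$ contains $B\wedge w$
for some unit vector $w\in B^\perp$. The lemma follows from
(\ref{eq:wedge}).
\end{proof}

\begin{prop}\label{prop:dense}
If $A$ is admissible, then $\mathcal G=SO(V)$.
\end{prop}

\begin{proof}
For a nonzero $e\in V$, let $U(e)=\{v\in V:e\wedge v\in\g\}$. This is a
subspace containing $e$, and $U(e)\wedge U(e)\subset\g$ by
(\ref{eq:wedge}). Hence $U(e')=U(e)$ for every nonzero $e'\in U(e)$. In
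particular, an element $g\in\mathcal G$ preserves $U(e)$ as soon as
$ge\in U(e)$.

Fix an eigenvalue $\lambda$ of $A$, choose
$0\neq e\in B_\lambda\cap b_\lambda^\perp$, and put $U=U(e)$. It suffices
to prove that $U=V$. By Lemma \ref{lem:block}, $B_\lambda\subset U$, and
$\mathcal G$ contains every $SO(B_\mu)$. These groups preserve
$B_\lambda$, as do $x_1$ and $x_2$, while $x_3$ fixes $e$. So all of
them preserve $U$. By (\ref{eq:log}), so do $X_1$, $X_2$ and $X_3$.

Invariance under the groups $SO(B_\mu)$ gives
$$U=\Bigl(\bigoplus_{\mu\in M}B_\mu\Bigr)\oplus(U\cap W_2)$$
for some nonempty set $M$ of eigenvalues of $A$. The operator $-X_3^2$
preserves $U$ and acts as $P$ on $\R^m\subset W_1$. So
$U\cap\R^m$, which is the span of the $b_\mu$ with $\mu\in M$, is
invariant under $P$ and $A$. By (A3), $M$ contains every eigenvalue.
Thus $W_1\subset U$.

Now regard $U_2=U\cap W_2$ as a subspace of $W$. It contains
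$X_3W_1=\Omega$, and so it is invariant under $\tilde P$ and $\tilde R$.
It is invariant under $J(1)$ and $J(u_2)$, and hence, by
(\ref{eq:bend}), under $J(u_1)$. The operator
$-\frac12(J(1)J(u_1)+J(u_1)J(1))$ restricts to $A$ on $\R^m$. So
$U_2\cap\R^m$ is nonzero and invariant under $A$ and $P$, and (A3) gives
$\R^m\subset U_2$. Under the quaternion algebra generated by $J(1)$ and
$J(u_1)$, each $b_\mu$ generates the whole of its four-dimensional
eigenspace in $W$. Therefore $U_2=W$ and $U=V$.
\end{proof}

\section{Counting parameters}\label{moduli}

The group $O(r)\times O(m-r)$ acts by conjugation on the admissible
matrices. By (A1) and (A3), every stabilizer is $\{\pm1\}$.

\begin{lem}\label{lem:moduli}
For a given admissible $A$, the admissible matrices $A^*$ such that
$\rho_{A^*}$ differs from $\rho_A$ by an automorphism of $PSO(V)$ form
finitely many $O(r)\times O(m-r)$-orbits.
\end{lem}

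\begin{proof}
As $\dim V\geq16$, every automorphism of the Lie group $PSO(V)$ is
conjugation by some $g\in O(V)$. Let stars denote the objects attached
to $A^*$. Then $gx_i^*g^{-1}=\pm x_i$. Every $x_i$ and $x_i^*$ has
positive trace, so all the signs are positive. By (\ref{eq:log}), $g$
carries $X_i^*$ to $X_i$, and so it carries $T^*$ to $T$.

The pair $(A^*,P)$ is the restriction of $(T^*,-(X_3^*)^2)$ to $\R^m$.
By (A3), this subspace is the smallest $T^*$-invariant subspace
containing $(X_3^*)^2W_1=\Omega$. Hence $(A^*,P)$ is determined, up to
isometry, by $T$, $X_3$ and $gW_1$. By (A1), $W_1$ is a sum of
eigenspaces of $T^*$. So $gW_1$ is a sum of eigenspaces of $T$, and
there are finitely many such sums.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A$ be admissible. By Proposition \ref{prop:dense}, $\rho_A(G)$ is
dense in $PSO(8m)$, and so has trivial centralizer. By Proposition
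\ref{prop:invariant} and Lemma \ref{lem:extend}, $\rho_A$ extends to
$\FR(G)$.

Let $N_i$ be the normal closure of $G_i$ in $G$. The closure of
$\rho_A(N_i)$ is a nontrivial normal subgroup of the simple group
$PSO(8m)$, so $\rho_A(N_i)$ is dense. Since $PSO(8m)$ is perfect, the
subgroup $[[N_1,N_2],N_3]$ of $Br(G)$ also has dense image.

By Lemmas \ref{lem:generic} and \ref{lem:moduli}, the equivalence class
of $\rho_A$ is a finite-to-one function on a subset of full measure in
the space of orbits. That space has dimension
$$\binom{m+1}{2}-\binom r2-\binom{m-r}{2}=m+r(m-r).$$
Taking $r=\lfloor m/2\rfloor$ completes the proof.
\end{proof}

\section{Finite simple quotients}\label{finite}

In this section $m\geq4$ is even and $r=2$. Let $C$ be the adjacency
matrix of a path on $m$ vertices, so that $C_{ij}=1$ if $|i-j|=1$ and
$C_{ij}=0$ otherwise.

\begin{lem}\label{lem:path}
For all sufficiently large integers $n$, the matrix $A=C/n$ is
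admissible.
\end{lem}

\begin{proof}
The eigenvalues of $C$ are $2\cos\frac{j\pi}{m+1}$ for $1\leq j\leq m$.
Those of the submatrix $C'$ are $2\cos\frac{j\pi}{m-1}$ for
$1\leq j\leq m-2$. Since $m+1$ and $m-1$ are coprime, (A1) holds.

Each eigenvalue $\lambda$ of $C$ is nonzero, because $m$ is even. So the
numbers $c(\lambda/n)$ are distinct elements of one number field. A
number field contains only finitely many elements of $\cos(\pi\Q)$.
Hence (A2) holds for large $n$.

An eigenvector of $C$ with eigenvalue $\lambda$ is a multiple of a
vector $(1,\lambda,\ldots)$. So $\langle Pb_\lambda,b_\mu\rangle$
vanishes only if $\lambda\mu=-1$. A failure of (A3) would divide the
eigenvalues into two nonempty sets, with $\lambda\mu=-1$ whenever
$\lambda$ and $\mu$ lie in different sets. Both sets would be
singletons, contrary to $m\geq4$.
\end{proof}

\begin{lem}\label{lem:signs}
Let $A=C/n$ with $n\geq2$. The triple $(X_1,X_2,X_3)$ is conjugate to
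each of
$$(X_1,X_2,-X_3),\quad(-X_1,-X_2,X_3),\quad(X_1,-X_2,X_3),\quad
(X_2,X_1,X_3)$$
by an orthogonal matrix with algebraic entries.
\end{lem}

\begin{proof}
For the first triple use $1\oplus(-1)$ on $W_1\oplus W_2$. For the
second, use $1\oplus(-1)$ on each $W_s=E\oplus E$.

For the third, let $D$ be the diagonal matrix with entries $(-1)^i$.
Then $DAD=-A$ and $DSD=S$. So $d=D\oplus(-D)\in O(E)$ commutes with $P$
and satisfies $du_sd^{-1}=-u_s$. Use $d\oplus d$ on each $W_s$.

For the fourth, use $\iota_s\oplus u_s\iota_s$ on $W_s$. By (\ref{eq:J})
and (\ref{eq:dihedral}), it interchanges $J(1)$ and $J(u_s)$. It fixes
$\Omega$ pointwise, so the resulting operator on $V$ commutes with $X_3$.
\end{proof}

We use the following consequence of Weisfeiler's strong approximation
theorem \cite{w}; compare \cite[\S3]{clt}. Let $\mathbf S$ be a simply
connected, absolutely almost simple group over a number field $k$, and
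let $\Delta\subset\mathbf S(k)$ be finitely generated and Zariski dense.
Then, for all but finitely many primes of $k$ whose residue field is a
prime field $\F_\ell$, reduction maps $\Delta$ onto
$\mathbf S(\F_\ell)$.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Take an admissible $A=C/n$, and lift $x_1,x_2,x_3$ to $Spin(8m)$. These
lifts, the matrices $y_1,y_2,y_3$ of section \ref{conj}, and the
matrices of Lemma \ref{lem:signs} are all defined over one number field
$k$. By Proposition \ref{prop:dense}, the lifts generate a Zariski dense
subgroup.

Infinitely many odd primes $\ell$ split completely in $k$. Over
$\F_\ell$ the sum of $8m$ squares is a split quadratic form. By strong
approximation, for all but finitely many such $\ell$ the reductions of
$x_1,x_2,x_3$ at a prime above $\ell$ generate $\Omega^+_{8m}(\ell)$. We
obtain a surjection
$$\bar\rho:G\to P\Omega^+_{8m}(\ell).$$
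After discarding finitely many more primes, $\bar\rho$ is nontrivial on
each factor and injective on each finite factor.

The conjugation identities in Proposition \ref{prop:invariant} and Lemma
\ref{lem:signs} survive reduction. So the kernel of $\bar\rho$ is
invariant under $\FR(G)$ and under the inversion of any one generator.
When $p_1=p_2$, it is also invariant under the interchange of $g_1$ and
$g_2$.

Finally, suppose that the $p_i$ lie in $\{3,4,6\}$ and are not all
equal. Number the factors so that $p_3\notin\{p_1,p_2\}$. The group
$Aut(G)$ is generated by $\FR(G)$, the automorphisms of the factors, and
the permutations of isomorphic factors (see \cite{mm,cgj}). Each
$Aut(G_i)$ is generated by inversion. Hence the kernel is
characteristic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bc} P. Bruillard, L. Chang, S.-M. Hong, J. Y. Plavnik,
E. C. Rowell and M. Y. Sun, {\em Low-dimensional representations of the
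three component loop braid group}, arXiv:1508.00005.

\bibitem{clt} W. Y. Chen, A. Lubotzky and P. H. Tiep, {\em Finite simple
characteristic quotients of the free group of rank 2}, arXiv:2308.14302.

\bibitem{cgj} Y. Chen, H. H. Glover and C. A. Jensen, {\em On
automorphism groups of free products of finite groups, I: Proper
actions}, arXiv preprint, 2003.

\bibitem{dfg} J. L. Dyer, E. Formanek and E. K. Grossman, {\em On the
linearity of automorphism groups of free groups}, Arch. Math. 38 (1982),
404--409.

\bibitem{fp} E. Formanek and C. Procesi, {\em The automorphism group of
a free group is not linear}, J. Algebra 149 (1992), 494--499.

\bibitem{fl} L. Funar and P. Lochak, {\em Profinite completions of
Burnside-type quotients of surface groups}, arXiv:1702.07866.

\bibitem{ge} T. Gelander, {\em $Aut(F_n)$ actions on representation
spaces}, J. Algebra 656 (2024), 206--225.

\bibitem{hal} P. R. Halmos, {\em Two subspaces}, Trans. Amer. Math. Soc.
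144 (1969), 381--389.

\bibitem{ha} L. Hanany, {\em Relative virtual indicability of
automorphism groups of free groups}, arXiv:2612.18966.

\bibitem{kou} E. I. Khukhro and V. D. Mazurov (eds.), {\em Unsolved
problems in group theory. The Kourovka Notebook}.

\bibitem{kr} D. Krammer, {\em The braid group $B_4$ is linear}, Invent.
Math. 142 (2000), 451--486.

\bibitem{mm} D. McCullough and A. Miller, {\em Symmetric automorphisms
of free products}, Mem. Amer. Math. Soc. 122 (1996), no. 582.

\bibitem{ps} M. Palmer and A. Souli\'e, {\em The Burau representations
of loop braid groups}, arXiv:2109.11468.

\bibitem{bw} {\em Representations of $Aut(F_n)$ and the baby Wiegold
conjecture}, preprint, arXiv:2612.18979.

\bibitem{si} B. Simon, {\em Orthogonal polynomials on the unit circle,
Part 1}, Amer. Math. Soc. Colloq. Publ. 54, 2005.

\bibitem{w} B. Weisfeiler, {\em Strong approximation for Zariski-dense
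subgroups of semi-simple algebraic groups}, Ann. of Math. 120 (1984),
271--315.

\end{thebibliography}

\end{document}
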